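\documentclass[reqno,11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[right=2.54cm,left=2.54cm]{geometry}

\DeclareFontFamily{U}{mathx}{}
\DeclareFontShape{U}{mathx}{m}{n}{<-> mathx10}{}
\DeclareSymbolFont{mathx}{U}{mathx}{m}{n}
\DeclareMathAccent{\widecheck}{0}{mathx}{"71}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\evec}[1]{\varepsilon(#1)}
\newcommand{\expn}{\mathbb{E}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\R}{\mathbb{R}}
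\newcommand{\std}{\,\mathrm{d}}
\newcommand{\stlim}{\mathop{\mathrm{st.lim}}\limits}
\newcommand{\wc}[1]{\widecheck{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Optional sampling in Fock space\\[0.5ex]
beyond semimartingales}\\[2ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
The optional-sampling theorems of Coquio and Belton concern a closed
martingale on Boson Fock space and an ordered pair of quantum stopping
times. We weaken both hypotheses. Each process has a sequence of
martingale defects $\delta_n$. If $\sum \delta_n / \sqrt{n}$ is finite
then the process can be stopped at every quantum stopping time, and
optional sampling holds with an explicit error controlled by this sum.
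This applies whenever the conditional increments have finite
$p$-variation for some $p < 2$. No weaker bound on the defects
suffices, and the result is false for $p = 2$. We also characterise the
pairs of times for which repeated stopping reduces to a single
stopping, and answer a question of Belton.
\end{abstract}

\section{Introduction}

Non-commutative stopping times originate in Hudson's work on the strong
Markov property \cite{Hud79}. Time projections and random-stopping
theorems in filtered von~Neumann algebras were studied by Barnett and
his collaborators \cite{BaL86,BaT90}. In Boson Fock space the
foundations were laid by Parthasarathy and Sinha \cite{PaS87}, and
semimartingales were considered by Attal and Sinha \cite{AtS98}. Coquio
\cite{Coq06} found a method of stopping identity-adapted operator
processes for which optional sampling holds, and Belton \cite{Blt19}
developed its vacuum-adapted counterpart.

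Both methods begin with a quantum stopping time $T$ which takes
finitely many values. If $E_t$ denotes the projection onto the part of
Fock space before time $t$, then the vacuum-adapted value of a process
$X$ at $T$ is
\[
X_{\wc{T}} = \sum_{s, t} E_s T( \{ s \} ) X_{s \vee t} T( \{ t \} ) E_t,
\]
and Coquio's value $X_{\wh{T}}$ is a similar double sum. The difficulty
lies in passing to general times. This is done in \cite{Coq06,Blt19}
for closed martingales $M$, and for semimartingales
$M + \int H \std t$ with $\| H \|$ integrable, by rewriting the sums as
integrals. The optional-sampling theorems
\cite[Theorems~7.4 and~7.12]{Blt19}, the second of which is due to
Coquio \cite[Proposition~3.9]{Coq06}, state that
\begin{equation}\label{eqn:old}
( M_{\wc{T}} )_{\wc{S}} = M_{\wc{S}} \quad \text{and} \quad
( M_{\wh{T}} )_{\wh{S}} = M_{\wh{S}} \qquad \text{whenever } S \le T.
\end{equation}
We know of no later extension of these results. The effect of stopping
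in the opposite order is left open in \cite[Question~7.13]{Blt19}.

Below, no decomposition of the process is assumed. We use instead the
\emph{martingale defects}
\begin{equation}\label{eqn:defects}
\delta_n( X ) := \sup \min_{1 \le k \le n}
\| E_{s_k} ( X_{t_k} - X_{s_k} ) E_{s_k} \|
\qquad \text{and} \qquad
\Delta( X ) := \sum_{n = 1}^\infty \frac{\delta_n( X )}{\sqrt{n}},
\end{equation}
where the supremum is over all times with
$0 \le s_1 < t_1 \le s_2 < \cdots \le s_n < t_n \le \infty$. The defects
vanish for closed martingales and are $O( 1 / n )$ for the
semimartingales above.

Sections~\ref{sec:qst} and~\ref{sec:discrete} reduce identity-adapted
stopping to vacuum-adapted stopping, by means of an isometry $V_S$
which separates the noise before $S$ from the noise after it. They also
contain the basic estimates. The main result is proved in
Section~\ref{sec:general} (Theorems~\ref{thm:stop}
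and~\ref{thm:optional}): if $\Delta( X ) < \infty$ then $X$ can be
stopped, in both senses, at every quantum stopping time, and
\begin{equation}\label{eqn:new}
\| ( X_{\wh{T}} )_{\wh{S}} - X_{\wh{S}} \| =
\| ( X_{\wc{T}} )_{\wc{S}} - X_{\wc{S}} \| \le 28 \, \Delta( X )
\qquad \text{whenever } S \le T.
\end{equation}
The error is given exactly by a Riemann--Stieltjes integral, and
\eqref{eqn:old} is the case $\Delta( X ) = 0$.

Section~\ref{sec:sharp} shows that this is best possible. Given any
sequence $a_n$ decreasing to zero with $\sum a_n / \sqrt{n} = \infty$,
there is a process with $\delta_n \le a_n$ which cannot be stopped; if
the series converges, there is one whose error in \eqref{eqn:new} is at
least $\frac{1}{14} \sum a_n / \sqrt{n}$. We also find exactly which
concave moduli of continuity guarantee that a process can be stopped.
These are statements about classes of processes: finiteness of
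$\Delta( X )$ is not claimed to be necessary for an individual $X$.

In Section~\ref{sec:pairs} the assumption $S \le T$ is removed.
Theorem~\ref{thm:formulae} computes all four kinds of repeated
stopping, which answers Belton's question, and
Theorem~\ref{thm:pairs} gives necessary and sufficient conditions on an
arbitrary pair of times for optional sampling to hold. The facts about
the adapted gradient which are needed there are collected in
Appendix~\ref{sec:gradient}.

Several ideas come from elsewhere. An operator function which is
H\"older continuous in norm, with exponent greater than $1/2$, is known
to have a one-sided integral against any spectral measure on a compact
interval: see \cite[Lemma~3.1]{ChS14} and the work of Birman and
Solomyak cited there, and compare Young \cite{You36}. Our sums are two
sided and our processes need not be continuous, as only conditional
increments are controlled; such increments play a similar role in
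L\^e's stochastic sewing lemma \cite{Le20}. The defects are a
conditional variant of Chanturiya's modulus of variation \cite{Cha74}.
The series $\Delta( X )$, and its summation in dyadic blocks, have the
same form as in Bernstein's theorem on absolutely convergent Fourier
series \cite[Chapter~VI]{Zyg59}.

\subsection{Notation and conventions}

Inner products are conjugate linear in the first variable, and
monotonicity need not be strict. Projections are orthogonal, and
$P^\perp := I - P$. The bounded operators on a Hilbert space $\hh$ form
the algebra $B( \hh )$, and $\stlim$ denotes a limit in the strong
operator topology. Joint strong continuity of multiplication on bounded
sets is used without comment. Intervals may be single points.

\section{Quantum stopping times}\label{sec:qst}

\begin{notation}
Fix a non-zero complex Hilbert space $\mul$. Let $\fock$ be the Boson
Fock space over $L^2( \R_+; \mul )$, with exponential vectors
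$\evec{f}$, vacuum $\Omega := \evec{0}$ and vacuum state
$\expn_\Omega[ Z ] := \langle \Omega, Z \Omega \rangle$. For
$t \in [ 0, \infty ]$ there is the usual factorisation
$\fock = \fock_{t)} \otimes \fock_{[t}$, where
$\fock_{0)} = \fock_{[\infty} = \mathbb{C}$. Put
\[
\alg_t := B( \fock_{t)} ) \otimes I_{[t}, \qquad
f_{t)} := 1_{[ 0, t )} f \qquad \text{and} \qquad
f_{[t} := f - f_{t)}.
\]
The projection $E_t : \evec{f} \mapsto \evec{f_{t)}}$ commutes with
$\alg_t$.
\end{notation}

\begin{definition}
A \emph{quantum stopping time} is a projection-valued Borel measure $S$
on $[ 0, \infty ]$, of total mass $I$, such that
$S_t := S( [ 0, t ] ) \in \alg_t$ for all $t$. It is \emph{discrete} if
it is carried by a finite set. We write $S \le T$ if $S_t \ge T_t$ for
all $t$, and regard each $t \in [ 0, \infty ]$ as the quantum stopping
time carried by $\{ t \}$.

A \emph{partition} is a finite set
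$\pi = \{ 0 = t_0 < \cdots < t_m = \infty \}$; partitions are directed
by inclusion. Let $\lceil t \rceil_\pi$ be the least element of
$\pi \cap [ t, \infty ]$, and let $S^\pi$ be the image of $S$ under
$t \mapsto \lceil t \rceil_\pi$. This is a discrete quantum stopping
time with $S \le S^\pi$. Since $S^\pi( [ 0, t_j ] ) = S_{t_j}$ and
$S^\pi( [ 0, t_j ) ) = S_{t_{j - 1}}$, countable additivity gives that
\begin{equation}\label{eqn:intervals}
\stlim_\pi S^\pi( J ) = S( J ) \qquad
\text{for every interval } J \subseteq [ 0, \infty ].
\end{equation}
\end{definition}

\begin{definition}
Let $W_t$ be the self-adjoint unitary operator on $\fock \otimes \fock$
which exchanges the two copies of $\fock_{[t}$, so that
\[
W_t \bigl( \evec{f} \otimes \evec{g} \bigr) =
\evec{f_{t)} + g_{[t}} \otimes \evec{g_{t)} + f_{[t}}.
\]
It commutes with $\alg_t \otimes I$. Hence
$W_T := \sum_t ( T( \{ t \} ) \otimes I ) W_t$ is a self-adjoint
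unitary operator for any discrete quantum stopping time $T$.
\end{definition}

The proof of the next lemma is modelled on the construction of
stop-time integrals in \cite[Section~4]{PaS87} and
\cite[Section~3]{BeS14}.

\begin{lemma}\label{lem:swap}
For any quantum stopping time $S$, the limit
$W_S := \stlim_\pi W_{S^\pi}$ exists and is a self-adjoint unitary
operator.
\end{lemma}
\begin{proof}
Let $\xi = \evec{f} \otimes \evec{g}$, let $s \le t$ and let
$P \in \alg_s$ be a projection. The vectors $W_s \xi$ and $W_t \xi$
factorise over $[ 0, s )$, $[ s, t )$ and $[ t, \infty )$, and differ
only by a flip of the middle factor. Therefore
\[
\| ( P \otimes I ) ( W_s - W_t ) \xi \|^2 =
2 \bigl( 1 - \exp( -\| 1_{[ s, t )} ( f - g ) \|^2 ) \bigr)
\| ( P \otimes I ) \xi \|^2.
\]
If the partition $\rho$ contains $\pi = \{ t_0 < \cdots < t_m \}$ then
\[
W_{S^\rho} - W_{S^\pi} = \sum_{s \in \rho}
( S^\rho( \{ s \} ) \otimes I ) ( W_s - W_{\lceil s \rceil_\pi} ).
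\]
The summands have orthogonal ranges, so
\[
\| ( W_{S^\rho} - W_{S^\pi} ) \xi \|^2 \le 2 \| \xi \|^2
\max_j \| 1_{[ t_{j - 1}, t_j )} ( f - g ) \|^2,
\]
and the right-hand side tends to zero as $\pi$ increases. The vectors
$\xi$ are total, so the net converges strongly. Its limit is a
self-adjoint isometry.
\end{proof}

\begin{definition}
Let $\iota : \fock \to \fock \otimes \fock$;
$x \mapsto x \otimes \Omega$. For any quantum stopping time $S$, set
\[
V_S := W_S \iota \qquad \text{and} \qquad E_S := \iota^* W_S \iota.
\]
Then $V_S$ is an isometry, and $V_S$, $V_S^*$ and $E_S$ are the strong
limits of $V_{S^\pi}$, $V_{S^\pi}^*$ and $E_{S^\pi}$.
\end{definition}

\begin{remark}
If $T$ is discrete then $E_T = \sum_t T( \{ t \} ) E_t$, so $E_S$ is
the usual \emph{time projection} \cite[Theorem~3.3]{Blt19}. (Infinite
partitions are used there. The limit is the same, because the Riemann
sums decrease under refinement and each is the limit of those for its
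finite truncations.) We have $E_S \Omega = \Omega$, and $E_S \le E_T$
whenever $S \le T$ \cite[Theorem~3.11]{Blt19}.
\end{remark}

\section{Stopping at discrete times}\label{sec:discrete}

\begin{definition}
A \emph{process} is any family $X = ( X_t )_{t \in [ 0, \infty ]}$ in
$B( \fock )$; operators are regarded as constant processes. It is
\emph{identity adapted} if $X_t \in \alg_t$ for all $t$. Let
\[
| X | := \sup_t \| E_t X_t E_t \| \qquad \text{and} \qquad
d_X( s, t ) := \| E_s ( X_t - X_s ) E_s \| \quad ( s \le t ).
\]
The decreasing sequence $\delta_n( X )$ and the sum $\Delta( X )$ are
defined by \eqref{eqn:defects}. If $M$ is a martingale closed by
$M_\infty$, in the sense of \cite[Definition~5.1]{Blt19}, then
$d_M = 0$.
\end{definition}

\begin{definition}[{\cite[Definition~3.2]{Coq06},
\cite[Definitions~6.2 and~6.4]{Blt19}}]\label{def:stop}
Given $Z \in B( \fock )$, let $\wh{\pi}( Z )_t$ be the unique element
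of $\alg_t$ such that $\wh{\pi}( Z )_t E_t = E_t Z E_t$. If $T$ is a
discrete quantum stopping time then the projections
$p_t := T( \{ t \} ) E_t$ are mutually orthogonal, with sum $E_T$. For
any process $X$, let
\[
X_{\wc{T}} := \sum_{s, t} p_s X_{s \vee t} p_t
\qquad \text{and} \qquad
X_{\wh{T}} := \sum_{s, t} \wh{\pi}( p_s X_{s \vee t} p_t )_{s \vee t}.
\]
\end{definition}

\begin{definition}
A process $X$ \emph{can be stopped} at a quantum stopping time $S$ if
the limits
\[
X_{\wc{S}} := \stlim_\pi X_{\wc{S^\pi}} \qquad \text{and} \qquad
X_{\wh{S}} := \stlim_\pi X_{\wh{S^\pi}}
\]
exist. If $S$ is discrete then $S^\pi = S$ eventually, so the notation
is consistent.
\end{definition}

\begin{proposition}\label{prp:dilation}
If $X$ is a process and $T$ is a discrete quantum stopping time then
\begin{equation}\label{eqn:dilation}
X_{\wh{T}} = V_T^* ( X_{\wc{T}} \otimes I ) V_T.
\end{equation}
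Every $Z \in B( \fock )$ can be stopped at every quantum stopping time
$S$, and
\[
Z_{\wc{S}} = E_S Z E_S = Z_{\wh{S}} E_S = E_S Z_{\wh{S}}, \qquad
Z_{\wh{S}} = V_S^* ( Z \otimes I ) V_S = ( Z_{\wc{S}} )_{\wh{S}}, \qquad
\| Z_{\wh{S}} \| = \| Z_{\wc{S}} \|.
\]
\end{proposition}
\begin{proof}
As $V_t \evec{f} = \evec{f_{t)}} \otimes \evec{f_{[t}}$, we have
$( E_t \otimes I ) V_t = V_t$ and $V_t E_t = \iota E_t$, and
\begin{equation}\label{eqn:VT}
V_T = \sum_t ( p_t \otimes I ) V_t = \sum_t V_t T( \{ t \} ).
\end{equation}
The right-hand side of \eqref{eqn:dilation} is therefore the sum over
$s$ and $t$ of $V_s^* ( A \otimes I ) V_t$, where
$A = p_s X_u p_t$ and $u = s \vee t$. Since $A = E_s A E_t$,
\[
\langle V_s \evec{f}, ( A \otimes I ) V_t \evec{g} \rangle =
\langle \evec{f}, A \evec{g} \rangle \exp \langle f_{[u}, g_{[u} \rangle
= \langle \evec{f}, \wh{\pi}( A )_u \evec{g} \rangle,
\]
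which proves \eqref{eqn:dilation}.

By \eqref{eqn:VT}, the identities $( E_S \otimes I ) V_S = V_S$ and
$V_S E_S = \iota E_S$ hold for discrete $S$, and so for all $S$. Thus
$Z_{\wc{S^\pi}} = E_{S^\pi} Z E_{S^\pi}$ and
$Z_{\wh{S^\pi}} = V_{S^\pi}^* ( Z \otimes I ) V_{S^\pi}$ converge to
the stated limits, and $Z_{\wh{S}} = ( Z_{\wc{S}} )_{\wh{S}}$. Next,
$Z_{\wh{S}} E_S = V_S^* \iota Z E_S = E_S Z E_S$, and the formula for
$E_S Z_{\wh{S}}$ follows by taking adjoints. Finally, each of
$Z_{\wh{S}}$ and $Z_{\wc{S}}$ is the image of the other under a
contraction.
\end{proof}

\begin{definition}
A process $Y$ is a \emph{step process with $n$ steps} if
$[ 0, \infty ]$ is the disjoint union of intervals
$J_1 < \cdots < J_n$ and $Y$ has a constant value $Z_k$ on each $J_k$.
\end{definition}

Up to a factor of two, the defects are the errors of best approximation
by step processes.

\begin{lemma}\label{lem:approx}
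Let $X$ be a process and let $n \ge 1$.
\begin{enumerate}
\item If $Y$ is a step process with at most $n$ steps then
$\delta_n( X ) \le 2 | X - Y |$.
\item If $\delta_1( X ) < \infty$ then there is a step process $Y$ with
at most $n$ steps such that $| X - Y | \le \delta_n( X )$. When $n = 1$
we may take $Y = X_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Among $n$ pairs of times as in \eqref{eqn:defects}, at least one
pair $s < t$ lies within a single step. For this pair,
$d_X( s, t ) = d_{X - Y}( s, t ) \le 2 | X - Y |$.

(ii) We have
$| X - X_\infty | = \sup_t d_X( t, \infty ) \le \delta_1( X )$, which
gives the last claim and shows that $| X | < \infty$. Let $N( t )$ be
the greatest $r \ge 0$ for which there exist times
\[
0 \le s_1 < t_1 \le \cdots \le s_r < t_r \le t \qquad \text{with }
d_X( s_k, t_k ) > \delta_n( X ) \text{ for all } k.
\]
The function $N$ is increasing and takes values in
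$\{ 0, \ldots, n - 1 \}$, so its level sets divide $[ 0, \infty ]$ into
at most $n$ intervals. If $s < t$ and $d_X( s, t ) > \delta_n( X )$
then $N( t ) > N( s )$. Hence $d_X( s, t ) \le \delta_n( X )$ whenever
$s \le t$ lie in the same level set $J$.

Let $Z_J$ be a weak-operator cluster point of the bounded net
$( E_t X_t E_t )_{t \in J}$, where $J$ has its usual order. If
$s \in J$ then $E_s ( Z_J - X_s ) E_s$ is a cluster point of the
operators $E_s ( X_t - X_s ) E_s$ with $s \le t \in J$, so it has norm
at most $\delta_n( X )$. Let $Y$ equal $Z_J$ on $J$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $Y$ be a step process with $n$ steps. Then
$\| Y_{\wc{T}} \| \le 2 \sqrt{n} \, | Y |$ for every discrete quantum
stopping time $T$, and $Y_{\wc{S^\pi}}$ converges strongly for every
quantum stopping time~$S$.
\end{lemma}
\begin{proof}
Let $q_k := \sum_{t \in J_k} p_t = T( J_k ) E_T$ and
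$Q_k := q_1 + \cdots + q_k$, with $Q_0 := 0$. Then
\begin{equation}\label{eqn:step}
Y_{\wc{T}} = \sum_{k, l = 1}^n q_k Z_{k \vee l} q_l =
\sum_{l = 1}^n Q_l Z_l q_l +
\Bigl( \sum_{l = 1}^n Q_{l - 1} Z_l^* q_l \Bigr)^*.
\end{equation}
If $q_l \neq 0$ and $b$ is the last point of $J_l$ with $p_b \neq 0$
then $Q_l \le E_b$, so $\| Q_l Z_l Q_l \| \le | Y |$. Each of the last
two sums in \eqref{eqn:step} therefore maps $x \in \fock$ to a vector
of norm at most
\[
| Y | \sum_{l = 1}^n \| q_l x \| \le \sqrt{n} \, | Y | \, \| x \|.
\]
This gives the bound. When $T = S^\pi$, each $q_k$ converges strongly
to $S( J_k ) E_S$, by \eqref{eqn:intervals}, so \eqref{eqn:step} gives
the second claim.
\end{proof}

\section{Stopping at general times}\label{sec:general}

\begin{theorem}\label{thm:stop}
A process $X$ with $\Delta( X ) < \infty$ can be stopped at every
quantum stopping time $S$. Furthermore,
$X_{\wc{S}} = E_S X_{\wc{S}} E_S$,
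$X_{\wh{S}} = ( X_{\wc{S}} )_{\wh{S}}$ and
\begin{equation}\label{eqn:bound}
\| X_{\wh{S}} - ( X_\infty )_{\wh{S}} \| =
\| X_{\wc{S}} - ( X_\infty )_{\wc{S}} \| \le 14 \, \Delta( X ).
\end{equation}
\end{theorem}
\begin{proof}
Write $\delta_n$ for $\delta_n( X )$. The terms of $\Delta( X )$ with
$2^{m - 1} < n \le 2^m$ have sum at least
$\frac12 2^{m / 2} \delta_{2^m}$, for all $m \ge 0$, so
\begin{equation}\label{eqn:dyadic}
\sum_{m = 0}^\infty 2^{m / 2} \delta_{2^m} \le 2 \Delta( X ).
\end{equation}
By Lemma~\ref{lem:approx}, there are step processes $Y^m$, with at most
$2^m$ steps, such that $Y^0 = X_\infty$ and
$| X - Y^m | \le \delta_{2^m}$. The difference $Y^{m + 1} - Y^m$ has at
most $3 \cdot 2^m$ steps, and
$| Y^{m + 1} - Y^m | \le 2 \delta_{2^m}$. If $T$ is discrete then
Lemma~\ref{lem:step} gives that
\[
\| Y^{m + 1}_{\wc{T}} - Y^m_{\wc{T}} \| \le
4 \sqrt{3} \, 2^{m / 2} \delta_{2^m} \le 7 \cdot 2^{m / 2} \delta_{2^m}.
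\]
If $T$ is carried by $r$ points then
$\| X_{\wc{T}} - Y^m_{\wc{T}} \| \le r^2 | X - Y^m | \to 0$ as
$m \to \infty$, directly from Definition~\ref{def:stop}. Hence
\begin{equation}\label{eqn:uniform}
\| X_{\wc{T}} - Y^m_{\wc{T}} \| \le
7 \sum_{l = m}^\infty 2^{l / 2} \delta_{2^l}
\qquad \text{for every discrete } T \text{ and all } m \ge 0.
\end{equation}
Thus the net $( X_{\wc{S^\pi}} )_\pi$ is the norm limit, uniformly in
$\pi$, of the nets $( Y^m_{\wc{S^\pi}} )_\pi$. These are bounded and
strongly convergent, by Lemma~\ref{lem:step}, so the same is true of
$( X_{\wc{S^\pi}} )_\pi$.

Taking limits in
$X_{\wc{S^\pi}} = E_{S^\pi} X_{\wc{S^\pi}} E_{S^\pi}$ and in
\eqref{eqn:dilation} shows that $X_{\wc{S}} = E_S X_{\wc{S}} E_S$ and
that $X_{\wh{S}}$ exists and equals
$V_S^* ( X_{\wc{S}} \otimes I ) V_S = ( X_{\wc{S}} )_{\wh{S}}$. The
inequality in \eqref{eqn:bound} follows from \eqref{eqn:dyadic} and
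\eqref{eqn:uniform} with $m = 0$. The equality is
Proposition~\ref{prp:dilation} with $Z = X_{\wc{S}} - X_\infty$.
\end{proof}

\begin{theorem}[Optional Sampling]\label{thm:optional}
Let $X$ be a process with $\Delta( X ) < \infty$ and let $S \le T$ be
quantum stopping times. The limit
\[
C := \stlim_\pi \sum_{j = 0}^{m - 1} E_S \bigl(
S_{t_j} ( X_{t_{j + 1}} - X_{t_j} ) S_{t_j} -
T_{t_j} ( X_{t_{j + 1}} - X_{t_j} ) T_{t_j} \bigr) E_S
\]
over partitions $\pi = \{ t_0 < \cdots < t_m \}$ exists, and
\[
( X_{\wc{T}} )_{\wc{S}} = X_{\wc{S}} + C, \qquad
( X_{\wh{T}} )_{\wh{S}} = X_{\wh{S}} + C_{\wh{S}} \qquad \text{and}
\qquad \| C \| = \| C_{\wh{S}} \| \le 28 \, \Delta( X ).
\]
\end{theorem}
\begin{proof}
If $s$, $t \in \pi$ then $X_\infty - X_{s \vee t}$ is the sum of
$X_{t_{j + 1}} - X_{t_j}$ over those $j < m$ with $s \le t_j$ and
$t \le t_j$. Substituting this into Definition~\ref{def:stop} gives
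that
\begin{equation}\label{eqn:parts}
X_{\wc{T^\pi}} = E_{T^\pi} \Bigl( X_\infty - \sum_{j = 0}^{m - 1}
T_{t_j} ( X_{t_{j + 1}} - X_{t_j} ) T_{t_j} \Bigr) E_{T^\pi};
\end{equation}
this holds for any process and any quantum stopping time. As
$E_S \le E_{T^\pi}$ and $E_S \le E_{S^\pi}$, the sum which defines $C$
equals $E_S ( X_{\wc{T^\pi}} - X_{\wc{S^\pi}} ) E_S$. By
Theorem~\ref{thm:stop}, it converges to
\[
C = ( X_{\wc{T}} )_{\wc{S}} - X_{\wc{S}} =
E_S \bigl( X_{\wc{T}} - ( X_\infty )_{\wc{T}} \bigr) E_S -
\bigl( X_{\wc{S}} - ( X_\infty )_{\wc{S}} \bigr),
\]
and $\| C \| \le 28 \Delta( X )$. By Proposition~\ref{prp:dilation},
$E_S X_{\wh{T}} E_S = E_S X_{\wc{T}} E_S = X_{\wc{S}} + C$, and
therefore
$( X_{\wh{T}} )_{\wh{S}} = ( X_{\wc{S}} + C )_{\wh{S}} =
X_{\wh{S}} + C_{\wh{S}}$. The norms agree because $C = C_{\wc{S}}$.
\end{proof}

\begin{corollary}\label{cor:classes}
Theorems~\ref{thm:stop} and~\ref{thm:optional} apply to $X$ in each of
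the following cases.
\begin{enumerate}
\item For some $p \in [ 1, 2 )$, the conditional $p$-variation
$[ X ]_p := \sup_\pi \bigl( \sum_j d_X( t_j, t_{j + 1} )^p \bigr)^{1 / p}$
is finite.
\item The process is constant on $[ b, \infty ]$, where
$0 < b < \infty$, and $d_X( s, t ) \le \omega( t - s )$ whenever
$s < t \le b$, where $\omega : \R_+ \to \R_+$ is increasing and
\begin{equation}\label{eqn:bernstein}
\int_0^1 \omega( h ) h^{-3 / 2} \std h < \infty.
\end{equation}
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), $\delta_n( X ) \le n^{-1 / p} [ X ]_p$. In case (ii), one
of any $n$ non-overlapping intervals meets $[ 0, b ]$ in a set of
length at most $b / n$, so $\delta_n( X ) \le \omega( b / n )$. The
series $\sum \omega( b / n ) / \sqrt{n}$ converges by
\eqref{eqn:bernstein} and the integral test.
\end{proof}

\begin{remark}
If $M$ is a closed martingale then \eqref{eqn:bound} shows that
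stopping $M$ is the same as stopping $M_\infty$, and
Theorem~\ref{thm:optional} reduces to \eqref{eqn:old}. If
$X = M + \int H \std t$ is a semimartingale, as in
\cite[Section~8]{Blt19}, then
$[ X ]_1 \le \int_0^\infty \| H_t \| \std t < \infty$. The stopped
values defined there are continuous extensions of those at discrete
times, so by \eqref{eqn:intervals} they coincide with ours.
\end{remark}

\begin{example}
Take $\mul = \mathbb{C}$ and identify $\fock$ with the $L^2$ space of a
Brownian motion $\beta$, so that $E_t$ is conditional expectation. Let
$g : \R \to \R$ be bounded, with a derivative which is uniformly
H\"older continuous of exponent $\alpha \in ( 0, 1 )$, and let $X_t$ be
multiplication by $g( \beta_{t \wedge 1} )$. Put
$g_h( x ) := \expn[ g( x + \beta_h ) ]$. The Markov property and
Taylor's theorem give a constant $c$ such that
\[
d_X( s, t ) \le \| g_{t - s} - g \|_\infty \le
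c ( t - s )^{( 1 + \alpha ) / 2} \qquad ( 0 \le s < t \le 1 ),
\]
and the first inequality is an equality if $s > 0$. By
Corollary~\ref{cor:classes}(ii), the process $X$ can be stopped at
every quantum stopping time, whether or not it commutes with $\beta$.

If $[ X ]_1 < \infty$ then the functions $n ( g_{1 / n} - g )$ are
uniformly bounded. They converge to $g'' / 2$ as distributions, so $g'$
is Lipschitz. For every other such $g$, the process $X$ is not a
semimartingale in the sense of \cite{Blt19}.
\end{example}

\section{Processes which cannot be stopped}\label{sec:sharp}

\begin{notation}
Let $\hh := L^2( ( 1, 2 ] )$. As $\fock_{1)}$ is infinite dimensional,
we may identify $\hh$ with a closed subspace of it, in such a way that
the constant function $1$ is the vacuum. Given $A \in B( \hh )$, let
$A^\circ := ( A \oplus 0 ) \otimes I_{[1} \in \alg_1$. Throughout this
section, $T$ is the quantum stopping time with
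\[
T_t = 0 \quad ( t \le 1 ), \qquad
T_t = ( 1_{( 1, t ]} )^\circ \quad ( 1 < t < 2 ) \qquad \text{and}
\qquad T_t = I \quad ( t \ge 2 ),
\]
where indicator functions act by multiplication.
\end{notation}

\begin{lemma}\label{lem:lower}
Let $( v_t )_{t \in [ 1, 2 ]}$ be non-negative functions in $\hh$, and
put $v_t := v_1$ for $t < 1$ and $v_t := v_2$ for $t > 2$. The process
$X_t := \bigl( | v_t - v_1 \rangle \langle 1 | \bigr)^\circ$ is
identity adapted, $\| X_t - X_s \| = \| v_t - v_s \|$ for all $s$ and
$t$, and
\[
\expn_\Omega[ X_{\wh{T^\pi}} ] = \expn_\Omega[ X_{\wc{T^\pi}} ] \ge
\int_1^2 ( r - 1 ) \, v_{\lceil r \rceil_\pi}( r ) \std r -
\langle 1, v_1 \rangle
\]
for every partition $\pi$ which contains $1$ and $2$.
\end{lemma}
\begin{proof}
The first two claims are clear, as $X_t = 0$ for $t \le 1$. The two
expectations agree by Proposition~\ref{prp:dilation}. For
$t \in \pi \cap ( 1, 2 ]$, the vector
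$e_t := T^\pi( \{ t \} ) E_t \Omega$ is the indicator function of
$\{ r \in ( 1, 2 ] : \lceil r \rceil_\pi = t \}$, so
\[
\expn_\Omega[ X_{\wc{T^\pi}} ] = \sum_{s, t}
\langle e_s, v_{s \vee t} \rangle \langle 1, e_t \rangle -
\langle 1, v_1 \rangle.
\]
The terms of this sum are non-negative, and those with $t \le s$
contribute $\sum_s ( s - 1 ) \langle e_s, v_s \rangle$. Since $s \ge r$
whenever $e_s( r ) = 1$, the inequality follows.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $( a_n )_{n \ge 1}$ decrease to zero and let
$\sigma := \sum_n a_n / \sqrt{n} \in [ 0, \infty ]$. There is a
uniformly bounded, identity-adapted process $X$ such that $X_0 = 0$,
\[
\delta_n( X ) \le a_n \quad \text{for all } n \qquad \text{and} \qquad
\liminf_\pi \expn_\Omega[ X_{\wc{T^\pi}} ] \ge \sigma / 14.
\]
Hence $X$ cannot be stopped at $T$ if $\sigma = \infty$, and
$\| ( X_{\wc{T}} )_{\wc{0}} - X_{\wc{0}} \| \ge \sigma / 14$ otherwise.
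\end{theorem}
\begin{proof}
For $l \ge 0$ and $t \in ( 1, 2 ]$, let $J_l( t )$ be the interval of
the form $( ( k - 1 ) 2^{-l}, k 2^{-l} ]$, with $k$ an integer, which
contains $t$. Let $c_l := ( a_{2^l} - a_{2^{l + 1}} ) / 2$, and define
$X$ as in Lemma~\ref{lem:lower}, with
\[
v_1 := 0 \qquad \text{and} \qquad
v_t := \sum_{l = 0}^\infty c_l \, 2^{l / 2} 1_{J_l( t )}
\quad ( 1 < t \le 2 ).
\]
The $l$th term has norm $c_l$, so $\| X_t \| \le a_1 / 2$.

Given $n \ge 1$, let $m \ge 0$ be least such that $n \le 2^m$. Keeping
only the terms with $l < m$ produces a step process, which has one step
if $m = 0$ and $2^{m - 1} + 1 \le n$ steps otherwise. By
Lemma~\ref{lem:approx}(i),
\[
\delta_n( X ) \le 2 \sum_{l \ge m} c_l = a_{2^m} \le a_n.
\]
If $\pi$ contains every multiple of $2^{-m}$ in $[ 1, 2 ]$ then
$r \in J_l( \lceil r \rceil_\pi )$ for all $r \in ( 1, 2 ]$ and
$l \le m$. By Lemma~\ref{lem:lower}, the lower limit in the statement
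is therefore at least $\frac12 \sum_l c_l 2^{l / 2}$. Finally,
\[
\sigma \le \sum_{m = 0}^\infty 2^{m / 2} a_{2^m} =
2 \sum_{l = 0}^\infty c_l \sum_{m = 0}^l 2^{m / 2} \le
2 ( 2 + \sqrt{2} ) \sum_{l = 0}^\infty c_l 2^{l / 2} \le
7 \sum_{l = 0}^\infty c_l 2^{l / 2}.
\qedhere
\]
\end{proof}

The next result is the converse of Corollary~\ref{cor:classes}(ii), and
it holds even for norm-continuous processes. The function $\phi$ in its
proof is of the kind commonly used to show the failure of the critical
Sobolev embedding into $L^\infty$.

\begin{theorem}\label{thm:modulus}
Let $\omega : \R_+ \to \R_+$ be continuous, increasing and concave,
with $\omega( 0 ) = 0$, and suppose that \eqref{eqn:bernstein} fails.
There is an identity-adapted process $X$, constant on $[ 2, \infty ]$,
such that
\[
\| X_t - X_s \| \le \omega( t - s ) \quad ( 0 \le s < t < \infty )
\qquad \text{and} \qquad
\lim_\pi \expn_\Omega[ X_{\wc{T^\pi}} ] = \infty.
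\]
In particular, taking $\omega( h ) = \sqrt{h}$ shows that
Corollary~\textup{\ref{cor:classes}(i)} is false for $p = 2$.
\end{theorem}
\begin{proof}
Let $\nu$ be the positive measure on $( 0, 1 ]$ such that
$\nu( ( h, 1 ] )$ is the right derivative of $\omega$ at $h$, for
$0 < h < 1$. Then
\[
\omega( h ) = \int ( h \wedge u ) \, \nu( \mathrm{d} u )
\qquad ( 0 \le h \le 1 ).
\]
As $\int_0^1 ( h \wedge u ) h^{-3 / 2} \std h \le 4 \sqrt{u}$, the
hypothesis implies that $\int \sqrt{u} \, \nu( \mathrm{d} u ) = \infty$.

Let $\psi_u( x ) := ( 2 u )^{-1 / 2} \max\{ u - | x |, 0 \}$. In
$L^2( \R )$ we have $\| \psi_u \|^2 = u^2 / 3$ and $\| \psi_u' \| = 1$.
As $\psi_u \ge 0$, it follows that
$\| \psi_u( \cdot - h ) - \psi_u \| \le h \wedge u$. By Minkowski's
inequality, $\phi := \int \psi_u \, \nu( \mathrm{d} u )$ lies in
$L^2( \R )$ and $\| \phi( \cdot - h ) - \phi \| \le \omega( h )$ for
$0 \le h \le 1$. Furthermore, $\phi( x )$ is a decreasing function of
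$| x |$, and $\phi( x ) \to \infty$ as $x \to 0$, by monotone
convergence.

Apply Lemma~\ref{lem:lower} with $v_t( r ) := \phi( r - t )$. The
resulting process has the required modulus of continuity. If $\pi$
contains $1$ and $2$, and $\pi \cap [ 1, 2 ]$ has mesh $h$, then
$\expn_\Omega[ X_{\wc{T^\pi}} ] \ge \frac12 \phi( h ) - \| \phi \|$,
which tends to infinity.
\end{proof}

\begin{example}
Bounded submartingales cannot always be stopped either. Let $H$ be the
compression to $\hh$ of the Hilbert transform, and let
$X_t := ( H^* 1_{( 1, t ]} H )^\circ$, so that $X$ is an increasing,
identity-adapted family of positive contractions. If $1 < t < r \le 2$
then $( H 1_{( 1, t ]} )( r ) = c \log\bigl( ( r - 1 ) / ( r - t ) \bigr)$,
where $c$ is a non-zero real constant. Suppose $\pi$ contains $1$ and
$2$, and $\pi \cap [ 1, 2 ]$ has mesh $h < 1 / 2$. Using
\eqref{eqn:parts} and retaining only $r \ge 3 / 2$,
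\[
\expn_\Omega[ X_{\wc{T^\pi}} ] = \| H 1 \|^2 - \sum_{1 \le t_j < 2}
\int_{t_j}^{t_{j + 1}} | ( H 1_{( 1, t_j ]} )( r ) |^2 \std r \le
1 - \frac{c^2}{2} \log^2 ( 2 h ) \to -\infty.
\]
\end{example}

\section{Stopping at arbitrary pairs of times}\label{sec:pairs}

The adapted gradient $D$, and the properties of it used in this
section, are described in Appendix~\ref{sec:gradient}.

\begin{definition}
Quantum stopping times $S$ and $T$ \emph{commute at equal times} if
$S_t T_t = T_t S_t$ for all $t$; this is so if $S \le T$ or $T \le S$.
In this case $( S \wedge T )_t := I - S_t^\perp T_t^\perp$ defines a
quantum stopping time $S \wedge T$.

For any $Y \in B( \fock )$ and any projection $P$, let
\[
L( Y ) := D^* ( I \otimes Y ) D =
\int_0^\infty I_\mul \otimes E_t Y E_t \std \Lambda_t
\qquad \text{and} \qquad L_P( Y ) := P L( Y ) P.
\]
\end{definition}

The first part of the following lemma restates an identity from
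\cite[Remark~7.6]{Blt19}.

\begin{lemma}\label{lem:fixed}
Let $S$ be a quantum stopping time and let $P = E_S^\perp$.
\begin{enumerate}
\item If $Z \in B( \fock )$ then
$Z_{\wh{S}} = Z_{\wc{S}} + L_P( Z_{\wh{S}} )$.
\item If $A$, $Y \in B( \fock )$ and $Y = A + L_P( Y )$ then
$Y = \sum_{n = 0}^\infty L_P^n( A )$, with strong convergence.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For discrete $S$, combine Theorem~\ref{thm:known}(iii) with
Lemma~\ref{lem:gradient}(i). The general case follows by taking limits
along $S^\pi$, as $L$ is strongly continuous on bounded sets.

(ii) It suffices to show that $L_P^n( Y ) \to 0$ strongly.
Lemma~\ref{lem:gradient}(ii) gives that
$( I \otimes P ) D = ( I \otimes P ) D P$, so $L$ and $L_P$ agree on
$P B( \fock ) P$. Hence $L_P^{n + 1}( Y ) = L^n( L_P( Y ) )$. This
operator has norm at most $\| Y \|$, and it annihilates every vector
with fewer than $n$ particles, because $D$ lowers the particle number
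by one. The claim follows.
\end{proof}

When $S \le T$, so that $R = S$, the last three formulae of the next
theorem answer \cite[Question~7.13]{Blt19}.

\begin{theorem}\label{thm:formulae}
Let $S$ and $T$ commute at equal times and let $R = S \wedge T$. If
$Z \in B( \fock )$ then
\begin{align}
( Z_{\wc{S}} )_{\wc{T}} & = Z_{\wc{R}}, \label{eqn:cc} \\
( Z_{\wc{S}} )_{\wh{T}} & =
\sum_{n = 0}^\infty L_{I - E_T}^n( Z_{\wc{R}} ), \label{eqn:ch} \\
( Z_{\wh{S}} )_{\wc{T}} & =
\sum_{n = 0}^\infty L_{E_T - E_R}^n( Z_{\wc{R}} ) \label{eqn:hc} \\
\text{and} \qquad ( Z_{\wh{S}} )_{\wh{T}} & = Z_{\wh{R}} -
\sum_{n = 0}^\infty L_{I - E_T}^n
( E_T Z_{\wh{R}} E_T^\perp + E_T^\perp Z_{\wh{R}} E_T ), \label{eqn:hh}
\end{align}
where the series converge strongly. Furthermore,
$( Z_{\wh{S}} )_{\wh{T}} = Z_{\wh{R}}$ if and only if $Z_{\wh{R}}$
commutes with $E_T$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:gradient}(iii), $E_T E_S = E_R = E_S E_T$. This gives
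\eqref{eqn:cc}, and then \eqref{eqn:ch} follows from
Lemma~\ref{lem:fixed}.

Let $Q := E_T - E_R = E_T E_S^\perp$. Lemma~\ref{lem:gradient}(ii)
implies that $D Q = ( I \otimes E_T ) D Q$, so
\[
E_T L_{I - E_S}( Y ) E_T = L_Q( Y ) = L_Q( E_T Y E_T )
\qquad \text{for all } Y \in B( \fock ).
\]
By induction,
$E_T L_{I - E_S}^n( Z_{\wc{S}} ) E_T = L_Q^n( Z_{\wc{R}} )$ for all
$n \ge 0$. Summing over $n$ and using Lemma~\ref{lem:fixed} gives
\eqref{eqn:hc}.

Now let $Y := Z_{\wh{R}}$ and $P := E_T^\perp$. As $R \wedge T = R$,
the right-hand side of \eqref{eqn:hc} is unchanged if $S$ is replaced
by $R$. Thus $( Z_{\wh{S}} )_{\wc{T}} = Y_{\wc{T}}$, and so
$( Z_{\wh{S}} )_{\wh{T}} = Y_{\wh{T}}$, by
Proposition~\ref{prp:dilation}. Since $P \le E_R^\perp$, applying
Lemma~\ref{lem:fixed}(i) to $R$ shows that $P Y P = L_P( Y )$. With
$A := E_T Y P + P Y E_T$, we therefore have
\[
Y = Y_{\wc{T}} + A + L_P( Y ), \qquad \text{whereas} \qquad
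Y_{\wh{T}} = Y_{\wc{T}} + L_P( Y_{\wh{T}} ).
\]
Hence $Y - Y_{\wh{T}} = A + L_P( Y - Y_{\wh{T}} )$, and
Lemma~\ref{lem:fixed}(ii) gives \eqref{eqn:hh}. These two identities
show that $Y = Y_{\wh{T}}$ if and only if $A = 0$, which is the final
claim.
\end{proof}

In the next theorem nothing is assumed about the order of the times, or
about commutation. Sufficiency in (i) also follows from
\cite[Theorem~3.11]{Blt19}. The construction of $G$ in (ii) is an
instance of Arveson's commutant lifting \cite[Theorem~1.3.1]{Arv69}.

\begin{theorem}[Optional Sampling]\label{thm:pairs}
Let $R$, $S$ and $T$ be quantum stopping times.
\begin{enumerate}
\item The identity $( Z_{\wc{S}} )_{\wc{T}} = Z_{\wc{R}}$ holds for all
$Z \in B( \fock )$ if and only if $S$ and $T$ commute at equal times
and $R = S \wedge T$.
\item The identity $( Z_{\wh{S}} )_{\wh{T}} = Z_{\wh{R}}$ holds for all
$Z \in B( \fock )$ if and only if $S$ and $T$ commute at equal times,
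$R = S \wedge T$ and
\begin{equation}\label{eqn:future}
V_R E_T = ( I \otimes G ) V_R \qquad
\text{for some projection } G \in B( \fock ).
\end{equation}
\end{enumerate}
Let $X$ be a process with $\Delta( X ) < \infty$. Under the conditions
in \textup{(i)} and \textup{(ii)}, respectively,
\[
\| ( X_{\wc{S}} )_{\wc{T}} - X_{\wc{R}} \| \le 28 \, \Delta( X )
\qquad \text{and} \qquad
\| ( X_{\wh{S}} )_{\wh{T}} - X_{\wh{R}} \| \le 28 \, \Delta( X ).
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prp:dilation},
$Z_{\wh{S}} \Omega = Z_{\wc{S}} \Omega = E_S Z \Omega$. Either
identity, applied to $\Omega$, therefore gives that
$E_T E_S Z \Omega = E_R Z \Omega$ for all $Z$, so $E_T E_S = E_R$. By
Lemma~\ref{lem:gradient}(iii), $T_t^\perp S_t^\perp = R_t^\perp$ for
all $t$. This product is then self adjoint, so $S$ and $T$ commute at
equal times and $R = S \wedge T$. Together with \eqref{eqn:cc}, this
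proves (i).

For (ii), by Theorem~\ref{thm:formulae} it remains to show that
\eqref{eqn:future} holds if and only if $E_T$ commutes with every
$Z_{\wh{R}}$. If \eqref{eqn:future} holds then
$Z_{\wh{R}} E_T = V_R^* ( Z \otimes G ) V_R = E_T Z_{\wh{R}}$.
Conversely, suppose $E_T$ commutes with every $Z_{\wh{R}}$, and let
$\mathsf{K}$ be the closed span of the vectors
$( Z \otimes I ) V_R E_T x$, where $Z \in B( \fock )$ and
$x \in \fock$. This subspace is invariant under
$B( \fock ) \otimes I$, so its projection has the form $I \otimes G$.
It contains the range of $V_R E_T$, and it is orthogonal to the range
of $V_R E_T^\perp$, because
\[
\langle V_R E_T^\perp y, ( Z \otimes I ) V_R E_T x \rangle =
\langle y, E_T^\perp Z_{\wh{R}} E_T x \rangle = 0.
\]
Hence \eqref{eqn:future} holds.

For the inequalities, take $Z = X_\infty$, apply \eqref{eqn:bound} at
$S$ and at $R$, and recall that both ways of stopping an operator at
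$T$ are contractive.
\end{proof}

\begin{example}
Condition \eqref{eqn:future} says that $E_T$ can be read from the noise
after $R$ alone. If $T \le S$ then $R = T$ and it holds with $G = E_0$,
since $V_T E_T = \iota E_T = \iota \iota^* V_T$; this is Coquio's
theorem. If $T = t$ is deterministic then it holds with $G = E_t$,
since $R \le t$ and $V_s E_t = ( I \otimes E_t ) V_s$ for all
$s \le t$.

Now let $S = s$ be deterministic and let $T \ge s$, so that $R = s$ and
the operators $Z_{\wh{R}}$ fill $\alg_s$. If $U \in \alg_s$ is unitary
then $U T( \cdot ) U^*$ is a quantum stopping time with time projection
$U E_T U^*$. A quantum stopping time is determined by its time
projection, so $E_T$ commutes with $\alg_s$ if and only if every $T_t$
does. Thus
\[
( Z_{\wh{s}} )_{\wh{T}} = Z_{\wh{s}} \ \text{ for all } Z
\qquad \iff \qquad
T_t \in I_{s)} \otimes B( \fock_{[s} ) \ \text{ for all } t.
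\]
In contrast to the classical and vacuum-adapted theories, stopping
again at a later time can change an operator which has already been
stopped.
\end{example}

\appendix

\section{The adapted gradient}\label{sec:gradient}

\begin{definition}
The \emph{adapted gradient} is the operator
\[
D : \fock \to L^2( \R_+; \mul ) \otimes \fock =
L^2( \R_+; \mul \otimes \fock ); \qquad
( D \evec{f} )( t ) := f( t ) \otimes E_t \evec{f}.
\]
Let $\mathbf{E}$ act on $L^2( \R_+; \mul \otimes \fock )$ as pointwise
multiplication by $I_\mul \otimes E_t$. Given a quantum stopping time
$S$, let $\mathbf{S}$ act as pointwise multiplication by
$I_\mul \otimes S_t$. These are commuting projections.
\end{definition}

\begin{theorem}\label{thm:known}
Let $S$ be a quantum stopping time.
\begin{enumerate}
\item The operator $D$ is a partial isometry which lowers the particle
number by one, with $D^* D = I - E_0$ and $D D^* = \mathbf{E}$.
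\item We have $I - E_S = D^* \mathbf{S} D$.
\item If $S$ is discrete and $Z \in B( \fock )$ then
$Z_{\wh{S}} = Z_{\wc{S}} +
D^* \mathbf{S} ( I \otimes Z_{\wh{S}} ) \mathbf{S} D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is standard: see \cite[Section~2]{AtL04}. Indeed, if the
$n$-particle space is realised as the space of square-integrable
$\mul^{\otimes n}$-valued functions on $\{ t_1 < \cdots < t_n \}$, then
$D$ simply renames the last variable as $t$. Parts (ii) and (iii) are
\cite[Theorems~3.6 and~6.14]{Blt19}. They are stated there with
vacuum-adapted gauge integrals, and such an integral
$\int_0^\infty N_t \std \Lambda_t$ has the same matrix elements between
exponential vectors as $D^* \mathbf{N} D$, where $\mathbf{N}$ is
pointwise multiplication by $N_t$.
\end{proof}

\begin{lemma}\label{lem:gradient}
Let $R$, $S$ and $T$ be quantum stopping times.
\begin{enumerate}
\item $D E_S = \mathbf{S}^\perp D$.
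\item $( I \otimes E_S ) D E_S = D E_S$.
\item $E_R = E_T E_S$ if and only if
$R_t^\perp = T_t^\perp S_t^\perp$ for all $t \in \R_+$. In particular,
taking $S = \infty$, if $E_R = E_T$ then $R = T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Theorem~\ref{thm:known},
$D ( I - E_S ) = \mathbf{E} \mathbf{S} D = \mathbf{S} \mathbf{E} D =
\mathbf{S} D$.

(ii) If $t \in \pi$ then
$E_{S^\pi} S_t^\perp E_t = \sum_{s > t} S^\pi( \{ s \} ) E_s E_t =
S_t^\perp E_t$. Hence $E_S S_t^\perp E_t = S_t^\perp E_t$ for all $t$,
and the claim follows because $D E_S = \mathbf{S}^\perp \mathbf{E} D$.

(iii) The range of $E_R - E_T E_S$ is orthogonal to $\Omega$, which
spans the kernel of $D$. Thus $E_R = E_T E_S$ if and only if
\[
0 = D ( E_R - E_T E_S ) =
( \mathbf{R}^\perp - \mathbf{T}^\perp \mathbf{S}^\perp ) D.
\]
Let $A_t := R_t^\perp - T_t^\perp S_t^\perp \in \alg_t$. As
$D D^* = \mathbf{E}$, the last condition says that, for each
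$x \in \fock$, the function $t \mapsto A_t E_t x$ vanishes almost
everywhere. This function is right continuous, so it then vanishes
everywhere. Finally, an element $A$ of $\alg_t$ with $A E_t = 0$ is
zero.
\end{proof}

\end{document}
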